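\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\sgn}{{\rm sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Spectral decomposition of the quantum Calogero--Sutherland system with two species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint spectral decomposition of the $n$--particle system in which like particles interact through $1/\sinh^2$ and unlike particles through $-1/\cosh^2$. The result holds for all particle numbers and every coupling $g>0$. The Hilbert space is spanned by explicit scattering states of single particles and bound pairs, and the Plancherel measure is Lebesgue measure in their momenta. Three or more particles never bind. This proves completeness, on the line, of the states underlying the asymptotic Bethe Ansatz of Sutherland and R\"omer.
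\end{abstract}

\section{Introduction}
\label{sec1}

In 1975 Calogero \cite{cal75} observed that an imaginary shift of some coordinates turns the hyperbolic Calogero--Sutherland system into an integrable system with two species. Like particles keep their $1/\sinh^2$ interaction, while unlike particles interact through $-1/\cosh^2$ and can bind. Classical bound states were studied by Olshanetsky and Rogov \cite{ols78}, and Ruijsenaars \cite{rui94} constructed the action--angle map. See \cite{aya11} for further references.

Sutherland and R\"omer \cite{sut93,sut04} treated the quantum system by the asymptotic Bethe Ansatz. The two--body scattering matrix satisfies the Yang--Baxter equation, and their solution is built from single particles and bound pairs of unlike particles. The asymptotic Ansatz does not show that these states exhaust the Hilbert space. In particular, larger bound clusters have to be ruled out, including those whose energy lies in the continuum.

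For one species there are no bound states. The eigenfunctions are the hypergeometric functions of Heckman and Opdam \cite{hec87,hec94}, which also have a recursive integral representation \cite{hal15}, and completeness was proved by Opdam \cite{opd95}. For two species and the three couplings $g=\frac12,1,2$, the Hamiltonian comes from a pseudo--Riemannian symmetric space \cite{osh80}, where the Plancherel formula is known \cite{del98,ban05}. We know of no solution for two species, general $g$ and $n\geq3$. This paper gives one.

Bound states in related systems have been found by shifting contours and collecting residues \cite{hec97,opd99}. Here the amplitudes are matrices, and the binding parameters differ by integers, so their poles meet those of the series which define the eigenfunctions. We therefore start from the spectral theorem and identify the spectral measure by moving groups of particles apart. This strategy is taken from harmonic analysis on homogeneous spaces, notably from Bernstein \cite{ber88} and Sakellaridis and Venkatesh \cite{sak17}. It detects all states except those which decay in every direction. Our main new step excludes such states for $n\geq3$. We remove particles until three are left, and then obtain a contradiction at a complex collision point.

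The theorem is stated and discussed in Sec.~\ref{sec2}. Some consequences are drawn in Sec.~\ref{sec3}. The proof occupies Sec.~\ref{sec4}.

\section{Statement of the result}
\label{sec2}

Fix $g>0$. We label the particles by their order on the line,
\[
C_n=\{x\in\R^n:x_1>\dots>x_n\},
\]
and write $\epsilon_i=\pm1$ for the species of the particle at $x_i$. Let $V=\C^2$ with orthonormal basis $e_\pm$. A wave function has components $\psi_\epsilon(x)$, and the Hilbert space is $\cH_n=L^2(C_n;V^{\otimes n})$. Scalar products are linear in the first argument, and $\N=\{0,1,\ldots\}$. The Hamiltonian is
\begin{equation}\label{ham}
H=-\sum_{i=1}^n\partial_i^2+\frac{g(g-1)}2\sum_{i<j}
\left\{\begin{matrix}\phantom{-}\sinh^{-2}\frac12(x_i-x_j)\ ,&\epsilon_i=\epsilon_j\ ,\\[2pt]
-\cosh^{-2}\frac12(x_i-x_j)\ ,&\epsilon_i\neq\epsilon_j\ ,\end{matrix}\right.
\end{equation}
where $\partial_i=\partial/\partial x_i$.

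To specify the domain, put $X_i=\epsilon_ie^{x_i}$, $\Omega=(\R\setminus\{0\})^n$ and
\[
\delta(X)=\prod_{i<j}\left(\frac{|X_i-X_j|^2}{|X_iX_j|}\right)^g .
\]
Let $\cD_n\subset\cH_n$ consist of the functions $\psi_\epsilon(x)=\delta(X)^{1/2}F(X)$ with $F\in C_c^\infty(\Omega)$ symmetric. Let $\sigma_{ij}$ exchange $X_i$ and $X_j$, and set $\rho_i=g(n+1-2i)/2$. The Cherednik operators \cite{che91,opd95}
\begin{equation}\label{cher}
\xi_i=\partial_i+\rho_i+g\sum_{j>i}\frac{X_j}{X_i-X_j}(1-\sigma_{ij})
+g\sum_{j<i}\frac{X_i}{X_i-X_j}(1-\sigma_{ij})
\end{equation}
commute. For a symmetric polynomial $p$, the operator $p(\xi)$ commutes with permutations and acts on symmetric functions as a differential operator. The conserved quantities are $D_p=\delta^{1/2}p(\xi)\delta^{-1/2}$, acting on $\cD_n$. The choice $p(s)=-\sum s_i^2$ gives $H$. We write $p^*(s)=\overline{p(-\bar s)}$.

The eigenfunctions are assembled from three known ingredients. The first is the Harish-Chandra series. Let $Q_+$ be the set of $\N$--linear combinations of the roots $\alpha_{ij}$, $i<j$, where $\langle\alpha_{ij},x\rangle=x_i-x_j$. Put
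\begin{equation}\label{hc}
\Phi_\nu=e^{\langle\nu,x\rangle}\sum_{\eta\in Q_+}\Gamma_\eta(\nu)X^{-\eta},\qquad
\langle\eta,\eta-2\nu\rangle\Gamma_\eta=2g(g-1)\sum_{i<j}\sum_{k\geq1}k\,\Gamma_{\eta-k\alpha_{ij}}\ ,
\end{equation}
with $\Gamma_0=1$ and the pairing of exponents taken bilinear. The series converges on $C_n$, is holomorphic in $\nu$ as long as no $\nu_i-\nu_j$ with $i<j$ is a positive integer, and satisfies $D_p\Phi_\nu=p(\nu)\Phi_\nu$ \cite{hec94,opd95}. Through its dependence on $\epsilon$ we regard $\Phi_\nu(x)$ as a diagonal operator on $V^{\otimes n}$.

The second ingredient is the two--body scattering matrix on $V\otimes V$ \cite{sut93}. With $c(u)=\Gamma(u)/\Gamma(u+g)$ and $\Pi$ the exchange of the factors,
\begin{equation}\label{smat}
S(u)=\frac{c(-u)}{c(u)}\cdot\left\{\begin{matrix}1&\mbox{on }e_\pm\otimes e_\pm\ ,\\[3pt]
\displaystyle\frac{\sin\pi g-\Pi\sin\pi u}{\sin\pi(g-u)}&\mbox{on }e_\pm\otimes e_\mp\ .\end{matrix}\right.
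\end{equation}
It is invertible for non--real $u$. Its action on the factors $i,i+1$ is denoted by $S_i(u)$.

The third ingredient consists of the two--body bound states. We call the positive numbers $\kappa=g-1-j$, $j\in\N$, the {\em levels}. There are none for $g\leq1$. In the relative coordinate $r\in\R$ of two unlike particles, the bound state of level $\kappa$ is
\begin{equation}\label{beta}
\beta_\kappa(r)={\rm const}\cdot\cosh^{-\kappa}(r/2)\,C_j^{(\kappa+1/2)}(\tanh(r/2))\ ,
\end{equation}
where $C_j^{(\kappa+1/2)}$ is the Gegenbauer polynomial of degree $j$. We normalise $\beta_\kappa$ in $L^2(\R)$, with $\beta_\kappa(r)\sim N_\kappa e^{-\kappa r/2}$ as $r\to+\infty$ and $N_\kappa>0$, and put
\[
b_\kappa=N_\kappa\left(e_+\otimes e_-+(-1)^je_-\otimes e_+\right).
\]

Now choose $l,m\in\N$ with $2l+m=n$, levels $\kappa_1,\ldots,\kappa_l$, and $l+m$ distinct real numbers $q_1>\dots>q_l$ and $k_1>\dots>k_m$. Define
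\begin{equation}\label{nu0}
\nu^0=\left(iq_1-\tfrac{\kappa_1}2,\ iq_1+\tfrac{\kappa_1}2,\ \ldots,\ iq_l-\tfrac{\kappa_l}2,\ iq_l+\tfrac{\kappa_l}2,\ ik_1,\ldots,ik_m\right).
\end{equation}
The set $s$ of entries of $\nu^0$ determines these data. Let $\Sigma_n$ be the collection of all such $s$. It consists of finitely many {\em pieces}, labelled by $(\kappa_1,\ldots,\kappa_l)$. On each piece we use the measure
\[
d\omega=\prod_{a=1}^l\frac{dq_a}{\pi}\prod_{a=1}^m\frac{dk_a}{2\pi}\ .
\]
An ordering $\nu$ of $s$ is {\em allowed} if $iq_a-\kappa_a/2$ precedes $iq_a+\kappa_a/2$ for every $a$.

\begin{theorem}\label{main}
Let $g>0$ and $n\geq1$.
\begin{enumerate}
\item\label{part1} The operators $D_p$ with $p=p^*$ are essentially self--adjoint on $\cD_n$, and their spectral projections commute.
\item\label{part2} For $s\in\Sigma_n$ and $v\in V^{\otimes m}$ there is a unique family of vectors $A(\nu)\in V^{\otimes n}$, indexed by the allowed orderings, such that
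\begin{equation}\label{ampl}
A(\nu^0)=b_{\kappa_1}\otimes\dots\otimes b_{\kappa_l}\otimes v\ ,\qquad
A(\sigma_{i,i+1}\nu)=S_i(\nu_i-\nu_{i+1})A(\nu)
\end{equation}
whenever $\nu_i-\nu_{i+1}$ is not real. It defines the joint eigenfunction
\begin{equation}\label{psi}
\psi_{s,v}=\sum_{\nu\ {\rm allowed}}\Phi_\nu A(\nu)\ .
\end{equation}
\item\label{part3} For $f\in C_c^\infty(C_n;V^{\otimes n})$ define $\cF f(s)\in V^{\otimes m}$ by
\[
\langle\cF f(s),v\rangle=\int_{C_n}\langle f(x),\psi_{s,v}(x)\rangle\,dx\ .
\]
Then $\cF$ extends to a unitary map from $\cH_n$ onto $\int^\oplus_{\Sigma_n}V^{\otimes m}\,d\omega(s)$. It transforms $D_p$ into multiplication by $p(s)$.
\end{enumerate}
\end{theorem}

\paragraph{Boundary conditions}
On $\cD_n$ the wave function behaves like $r^g$ when two like particles are a distance $r$ apart. It continues smoothly when two unlike particles pass each other. Like particles cannot pass, so their statistics play no role.

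\paragraph{Form of the eigenfunctions}
Replacing each $\Phi_\nu$ in \eqref{psi} by its first term $e^{\langle\nu,x\rangle}$ gives a Bethe wave function. The remaining terms of \eqref{hc} supply the exact wave function in the interaction region.

\paragraph{Particle numbers}
The matrix $S(u)$ conserves the numbers $n_\pm$ of particles of each species. The sector with given $n_\pm$ therefore contains the pieces with $l\leq\min(n_+,n_-)$, each with multiplicity $\binom{n-2l}{n_+-l}$.

\section{Applications}
\label{sec3}

\subsection{Spectrum and bound states}

By Theorem \ref{main}, $H$ is multiplication by
\[
\sum_{a=1}^mk_a^2+\sum_{a=1}^l\left(2q_a^2-\tfrac12\kappa_a^2\right),
\]
and the total momentum $P$ is multiplication by $\sum k_a+2\sum q_a$. For $n\geq3$ we have $l+m\geq2$, so $H-P^2/n$ is a non--constant polynomial on each piece. This proves the following statement.

\begin{proposition}
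In the sector $(n_+,n_-)$ the spectrum of $H$ is purely absolutely continuous and equals $[E_0,\infty)$, where
\[
E_0=-\tfrac12\min(n_+,n_-)\max(g-1,0)^2\ .
\]
For $n\geq3$ the internal Hamiltonian $H-P^2/n$ has no eigenvalues, whether below, at or above its thresholds.
\end{proposition}

\subsection{A particle passing a pair}

Let $\kappa=g-1-j$ and $w=\kappa/2+i(k-q)$. Moving the entry $ik$ through the pair $iq\mp\kappa/2$ takes two steps of \eqref{ampl}. The matrix parts of \eqref{smat} map $v\otimes b_\kappa$ to $b_\kappa\otimes v$ times $-\sin\pi w/\sin\pi(g-w)$. With the reflection formula for the Gamma function we obtain
\[
S_2(w-\kappa)S_1(w)\,(v\otimes b_\kappa)=(-1)^j\,\frac{\tau}{\bar\tau}\ b_\kappa\otimes v\ ,\qquad
\tau=\frac{\Gamma(w+g)\Gamma(w+j+1)}{\Gamma(w)\Gamma(w+1)}\ .
\]
Thus the pair keeps its level, the particle keeps its species, and the amplitude changes only by a phase.

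\subsection{Hermitian matrices}

For $g=\frac12,1,2$ the $X_i$ are the eigenvalues of an invertible real, complex or quaternionic Hermitian matrix, and $\delta\,dx$ is the radial part of the measure invariant under congruence. The sector $(n_+,n_-)$ describes the unitarily invariant functions on the matrices of that signature. Theorem \ref{main} interpolates between the Plancherel formulas for these functions. Of the three cases only the quaternionic one has a level, namely $\kappa=1$.

\section{Proofs}
\label{sec4}

Let $\mathbb S_n$ be the space of multisets $s$ of $n$ complex numbers with $-\bar s=s$. The elementary symmetric functions of $-is$ identify it with $\R^n$.

\subsection{Self--adjointness}
\label{selfadj}

We prove part \ref{part1} of Theorem \ref{main}. At first we work in $L^2(\Omega,\delta\,dx)$ without imposing symmetry. Eq.~\eqref{cher} can be written as
\[
\xi_i=\partial_i+\frac g2\sum_{j\neq i}\frac{X_i+X_j}{X_i-X_j}(1-\sigma_{ij})+\frac g2\sum_{j\neq i}\sgn(j-i)\,\sigma_{ij}\ .
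\]
On $C_c^\infty(\Omega)$ the sum of the first two terms is skew--symmetric. The last term is bounded and symmetric. Hence $\xi_i^*=-w_0\xi_{n+1-i}w_0$, where $w_0$ reverses the coordinates, and $p(\xi)^*=p^*(\xi)$. Since $\xi_i+\xi_i^*$ is bounded, the operator $N=c_0-\sum\xi_i^2$ with a large constant $c_0$ satisfies
\begin{equation}\label{ell}
\|F\|^2+\tfrac12\sum_i\|\xi_iF\|^2\leq\langle NF,F\rangle\ ,\qquad
\|\xi^\gamma F\|\leq2^{|\gamma|}\|N^{|\gamma|}F\|\ .
\end{equation}
The second inequality follows from the first because $N$ commutes with the $\xi_i$.

Let $\cB$ be the space of smooth functions on $\Omega$ which are bounded together with all their $x$--derivatives. The $\xi_i$ act continuously on $\cB$. For $\varphi\in\cB$ we have
\begin{equation}\label{leib}
\xi_i(\varphi F)=\varphi\,\xi_iF+(\partial_i\varphi)F+\sum_{j\neq i}\varphi_{ij}\,\sigma_{ij}F\ ,
\end{equation}
with divided differences $\varphi_{ij}\in\cB$ depending continuously on $\varphi$.

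Let $\cP_d$ consist of the functions $\prod_i|X_i|^{(g(n-1)+1)/2}\,e^{-|X|^2/2}R(X)$ with $R$ a polynomial of degree at most $d$. Their union $\cP$ is dense and is stable under the $\xi_i$ and under permutations. Take $F\in\cP$ and $\chi\in C_c^\infty(\R)$ with $\chi=1$ near $0$. By \eqref{leib} and dominated convergence, $\prod_i\chi(x_i/t)F$ converges to $F$ as $t\to\infty$, and this remains true after applying any $\xi^\gamma$. So the symmetry of $N$ and \eqref{ell} extend to $\cP$.

Remove the factor $\prod_i|X_i|^{(g(n-1)+1)/2}$. The measure becomes $\prod_{i<j}|X_i-X_j|^{2g}dX$, and $\xi_i$ becomes $X_iY_i$ plus a bounded operator, where $Y_i$ is the rational Dunkl operator. The oscillator $\sum(X_i^2-Y_i^2)$ is symmetric and preserves $\cP_d$, on which its eigenvalues are at most $2d+n+gn(n-1)$ \cite{ros98}. Its quadratic form is $\sum(\|X_iF\|^2+\|Y_iF\|^2)$. Therefore $\xi_i:\cP_d\to\cP_{d+2}$ has norm $O(d+1)$, and
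\[
\|N^kF\|\leq C_F^k(2k)!\qquad(F\in\cP,\ k\geq1).
\]
By Nussbaum's theorem \cite[Theorem X.40]{ree75}, a semibounded symmetric operator with a dense set of such vectors is essentially self--adjoint. If $N^k\cP$ is dense, we may apply this to $N\geq1$ on $N^k\cP$ and conclude that $N^{k+1}\cP$ is dense. Thus $N^k\cP$ is dense for all $k$, and so is $N^kC_c^\infty(\Omega)$. Restricting to symmetric functions, we see that $\cD_n$ is a core for every power of the self--adjoint operator $N=H+c_0$.

By \eqref{ell} the $D_p$ extend to commuting continuous operators on $\bigcap_k{\rm Dom}\,N^k$. The operator $D_pN^{-\deg p}$ is bounded and commutes with $N^{-1}$. Hence the $D_p$ form a commutative $*$--algebra of bounded operators on each bounded spectral subspace of $N$. The spectral theorem gives a projection valued measure $E$ on $\mathbb S_n$ with $D_p\subset\int p\,dE$. The vectors in the bounded spectral subspaces of $N$ form a core for $\int p\,dE$. By \eqref{ell}, so does $\cD_n$. This proves part \ref{part1}.

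We write $\mu_f=\langle E(\cdot)f,f\rangle$.

\subsection{Moving groups of particles apart}

Divide $1,\ldots,n$ into consecutive blocks of sizes $n_1,\ldots,n_L$, and put $\cH'=\bigotimes_b\cH_{n_b}$. Taking the union of the spectral multisets of the blocks defines operators $D_p'$ on $\cH'$, a projection valued measure $E'$ on $\mathbb S_n$, and measures $\mu_f'$. For $a\in\R^L$ let $T_a:\cH'\to\cH_n$ translate block $b$ by $a_b$ and then restrict to $C_n$. By $a\to\infty$ we mean that all $a_b-a_{b+1}\to+\infty$. The $T_a$ are contractions, and $\|T_af\|\to\|f\|$.

\begin{lemma}\label{sep}
For every $f\in\cH'$ the measures $\mu_{T_af}$ converge weakly to $\mu_f'$ as $a\to\infty$.
\end{lemma}

\paragraph{Proof}
First let $f\in\bigotimes_b\cD_{n_b}$. Then $T_af\in\cD_n$ for large $a$. Denote by $\delta',\rho',\xi_i'$ the objects formed within the blocks. Consider the set where the coordinates of each block $b$ stay at bounded distance from $a_b$. On it
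\[
\delta=\delta'e^{2\langle\rho-\rho',x\rangle}(1+o(1))\ ,
\]
and $\xi_i$ differs from $\xi_i'+\rho_i-\rho_i'$ by the terms of \eqref{cher} joining different blocks. The coefficients of these terms are $o(1)$. Both estimates hold with all derivatives. The symmetric function belonging to $T_af$, multiplied by the value of $e^{\langle\rho-\rho',x\rangle}$ at the translation vector, stays bounded in $\cB$. Finally, $\rho-\rho'$ is constant on blocks, so conjugation by $e^{\langle\rho-\rho',x\rangle}$ turns $\xi_i'+\rho_i-\rho_i'$ into $\xi_i'$. It follows that
\[
\|D_pT_af-T_aD_p'f\|\to0\ .
\]
By Sec.~\ref{selfadj} these $f$ form a core for $D_p'$. For $p=p^*$ we conclude that $(D_p\pm i)^{-1}T_a-T_a(D_p'\pm i)^{-1}\to0$ strongly. The same holds for products of resolvents, and by the Stone--Weierstrass theorem for all functions in $C_0(\mathbb S_n)$. The total masses converge as well, which completes the proof.

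\medskip
We also use the algebraic form of this limit. On $C_n$ the coefficients of $D_p$ are power series in the ratios $X_{j+1}/X_j$. Setting the ratios between consecutive blocks equal to zero gives $D_p'$.

\subsection{Exponents and collisions}

Let $s$ be any multiset of $n$ complex numbers. A {\em solution with parameter $s$} is a function $\psi:C_n\to V^{\otimes n}$ with $D_p\psi=p(s)\psi$ for all $p$. For each $\epsilon$ this is the hypergeometric system in the variables $X_i$. We use the following standard facts \cite{hec87,hec94}; see also \cite{cas82}.

\begin{enumerate}
\item[(F1)] On the complement of the diagonals $X_i=X_j$ in $(\C^*)^n$, the local solutions are holomorphic and form a local system of rank $n!$. The singularities are regular. Near a point of exactly one diagonal $r=0$, each solution is a finite sum of terms $r^\lambda(\log r)^k$ times holomorphic functions.
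\item[(F2)] On $C_n$ each solution has an expansion
\begin{equation}\label{exp}
\psi=\sum_\nu e^{\langle\nu,x\rangle}P_\nu(x)\ ,
\end{equation}
with polynomials $P_\nu$ of bounded degree. It is a finite sum of exponential polynomials times power series which converge for $|X_{j+1}/X_j|<1$. The $\nu$ with $P_\nu\neq0$ are the {\em exponents}. An exponent $\nu$ is {\em leading} if $\nu+Q_+$ contains no other exponent. Every leading exponent is an ordering of $s$, and every exponent lies in $\nu-Q_+$ for a leading $\nu$.
\end{enumerate}

Fix $i<n$. Put $r=x_i-x_{i+1}$, $y=\frac12(x_i+x_{i+1})$ and $x'=(x_1,\ldots,x_{i-1},y,x_{i+2},\ldots,x_n)$. Regroup \eqref{exp} as
\begin{equation}\label{regroup}
\psi=\sum_{\nu',\gamma}e^{\langle\nu',x'\rangle}x'^{\,\gamma}F_{\nu',\gamma}(r)\ .
\end{equation}
We say that $\psi$ satisfies $(W_i)$ if every $F_{\nu',\gamma}$ has the following two properties.
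\begin{itemize}
\item Each component with $\epsilon_i=\epsilon_{i+1}$ is $r^g$ times a function analytic at $r=0$.
\item For fixed other signs, the components with $(\epsilon_i,\epsilon_{i+1})=(+,-)$ and $(-,+)$ are $G(r)$ and $G(-r)$ for one analytic function $G$ on $\R$.
\end{itemize}
A solution is {\em admissible} if it satisfies all $(W_i)$.

Write $\cH_n=\int^\oplus\cH(s)\,d\mu(s)$ according to $E$, with $\cH(s)\neq0$. Since $\cD_n$ is nuclear, the Gelfand--Kostyuchenko theorem (see \cite{ber88}) gives continuous maps $\pi_s:\cD_n\to\cH(s)$ such that $s\mapsto\pi_sf$ represents $f$. By separability, for almost every $s$ we have $\pi_sD_p=p(s)\pi_s$, and the image of $C_c^\infty(C_n;V^{\otimes n})$ is dense in $\cH(s)$. We discard all other $s$. For $h\in\cH(s)$ define a distribution $\psi_h$ by
\[
\langle f,\psi_h\rangle=\langle\pi_sf,h\rangle\ ,\qquad f\in\cD_n\ .
\]
Its restriction to $C_n$ is a solution with parameter $s$, and is non--zero if $h\neq0$.

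\begin{lemma}\label{adm}
The solutions $\psi_h$ are admissible.
\end{lemma}

\paragraph{Proof}
Fix $i$. Let $U$ be the tube of complex $x'$ whose consecutive real parts decrease by more than $2$. On $U\times\{|r|<1\}$ the only possible singularity is $r=0$. Translation of an entry of $x'$ by $2\pi i$ acts on the finite--dimensional space of solutions. Decomposing under these commuting translations and taking Fourier coefficients expresses $F_{\nu',\gamma}(r)$ as the integral of $\psi_h(x',r)$ against a compactly supported measure on $U$ which does not depend on $r$. It is therefore enough to prove the asserted analyticity for $\psi_h$ on $U\times\{|r|<1\}$.

For unlike signs, $r=0$ means $X_i=-X_{i+1}$, which is not a diagonal. The distribution $\psi_h$ solves the system across this set, so the assertion follows from ellipticity and (F1).

For like signs, expand near a real point of $r=0$ by (F1). We have $H=-2\partial_r^2+2g(g-1)r^{-2}+H'$, where $H'$ differentiates only in $x'$ and has analytic coefficients even in $r$. The expansion is thus generated, in steps of $r^2$, by two terms $\varphi_1(x')r^g$ and $\varphi_2(x')r^{1-g}$. For $g=\frac12$ the second is $\varphi_2(x')r^{1/2}\log r$. We show that $\varphi_2=0$.

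A test function supported near the point is $r^g$ times a smooth even function, say $f\sim r^g\sum_kf_k(x')r^{2k}$. It is integrable against the function $\psi_h|_{C_n}$. The distribution $\psi_h$ differs from this function by a finite sum $\sum_{k\leq K}u_k(f_k)$, with distributions $u_k$ in $x'$. Apply it to $(H+\sum s_j^2)f$, which must give zero. By Green's formula the function contributes a non--zero multiple of $\int f_0\bar\varphi_2\,dx'$. The $k$th coefficient of $(H+\sum s_j^2)f$ is
\[
-2(2k+2)(2k+1+2g)f_{k+1}+\mbox{terms in }f_0,\ldots,f_k\ .
\]
Since the $f_k$ are arbitrary, we find successively $u_K=\dots=u_0=0$ and then $\varphi_2=0$.

The recursion starting from $r^g$ produces no logarithms. So $r^{-g}\psi_h$ is holomorphic near the point. By analytic continuation in $x'$, it is single valued in $r$ and its negative Laurent coefficients vanish on all of $U$. This completes the proof.

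\paragraph{Two particles}
For $n=2$ a solution is $e^{(s_1+s_2)y}$ times a solution of a hypergeometric equation in $r$. Put $u=s_1-s_2$ and let $\phi_u=e^{ur/2}(1+O(e^{-r}))$ be the series solution. Gauss' connection formulas give the following.
\begin{enumerate}
\item[(T1)] For like signs the admissible solutions are the multiples of $c(u)\phi_u+c(-u)\phi_{-u}$, continued to integer $u$. If $\re u\geq0$, this function has the exponent $u/2$. If $0\leq\re u<g$, it also contains the term $e^{-ur/2}$ when $u\notin\Z$. When $u\in\Z$ it contains $re^{-ur/2}$ instead, because $c(-u)$ has a pole.
\item[(T2)] For unlike signs and non--real $u$, the even and odd solutions have the same form, with $c(u)$ multiplied by $\cos\frac\pi2(g-u)$ and $\sin\frac\pi2(g-u)$ respectively. Hence for non--real $u$ the solution $\Phi_{(s_1,s_2)}A+\Phi_{(s_2,s_1)}A'$ is admissible if and only if $A'=S(u)A$.
\item[(T3)] Suppose that $\re u>0$ and that $(s_1,s_2)$ is not an exponent of an admissible $\psi\neq0$. Then the like components vanish by (T1), and the unlike ones decay at both ends. So $u$ is a level, and $\psi$ is a multiple of the bound state $\Phi_{(s_2,s_1)}b_u$.
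\end{enumerate}

\paragraph{Removing a particle}
Call $\lambda$ {\em extreme for the last particle} if some exponent has $\nu_n=\lambda$ and none has $\nu_n\in\lambda-1-\N$. Call it {\em extreme for the first particle} if some exponent has $\nu_1=\lambda$ and none has $\nu_1\in\lambda+1+\N$.

\begin{lemma}\label{strip}
Let $\lambda$ be extreme for the last particle. Then $\lambda\in s$, and the coefficient of $e^{\lambda x_n}$ in \eqref{exp} is a polynomial in $x_n$ of degree less than the multiplicity of $\lambda$ in $s$. For each $\epsilon_n$ its top coefficient is a solution for $n-1$ particles with parameter $s\setminus\{\lambda\}$. It inherits those conditions $(W_i)$ of $\psi$ which do not involve the removed particle. The same holds for the first particle.
\end{lemma}

\paragraph{Proof}
Since $\lambda$ is extreme, the sum $\psi^\lambda$ of the terms with $\nu_n=\lambda$ satisfies $D_p'\psi^\lambda=p(s)\psi^\lambda$ for the blocks $(n-1,1)$. Let $D(z)$ be the operator for $n-1$ particles which belongs to the polynomial $t\mapsto\prod_{i<n}(z-t_i)$. Then
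\[
D(z)(z-\partial_n)\psi^\lambda=\prod_j(z-s_j)\,\psi^\lambda
\]
identically in $z$. Substituting $\partial_n$ for $z$ gives $\prod_j(\partial_n-s_j)\psi^\lambda=0$, which is the first assertion. Taking the top coefficient in $x_n$ and dividing by $z-\lambda$ gives the second. The functions $F_{\nu',\gamma}$ of the new solution are components of those of $\psi$, which gives the third.

\subsection{Absence of larger clusters}

\begin{lemma}\label{three}
Let $n=3$ and $s=\{t,u,v\}$ with $\re t,\re u<\re v$. No admissible solution $\psi\neq0$ has $\re\nu_3\geq\re v$ for all its exponents.
\end{lemma}

\paragraph{Proof}
Suppose that $\psi$ is such a solution.

1.) Its leading exponents are among $(t,u,v)$ and $(u,t,v)$. Hence all exponents satisfy $\nu_3\in v+\N$ and $\nu_1\in\{t,u\}-\N$.

For each $i$, the series $\psi^{(i)}=\sum e^{\langle\nu,x\rangle}\partial_iP_\nu$ is again a solution, because the coefficients of $D_p$ are series of pure exponentials. A leading exponent of $\psi^{(3)}$ would have $\nu_3=v$. This is impossible by Lemma \ref{strip}, since $v$ is simple in $s$. So $\psi^{(3)}=0$. The equation for the total momentum gives $\sum_i\partial_iP_\nu=0$. Thus each $P_\nu$ is a polynomial in $x_1-x_2$ alone.

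2.) Remove the first particle at any extreme value. In the resulting solution all exponents have last entry in $v+\N$, so it is a bound state by (T3). Choose the value of $\nu_1$ with largest real part, and name $t,u$ so that it is $t$. Then $\kappa=v-u$ is a level. In particular $g>1$.

Fix $\epsilon_1$ so that this bound state is non--zero. Both of its unlike components are then non--zero. Hence $(t,u,v)$ occurs in the component $\epsilon_2=\epsilon_1$, $\epsilon_3=-\epsilon_1$. Remove the last particle in this component. We obtain a non--zero multiple of the solution (T1) with parameter $\{t,u\}$. By (T1) and the choice of $t$,
\[
0\leq\re(t-u)<\kappa<g\ .
\]
Suppose that $t-u\notin\Z$. By (T1) the exponent $(u,t,v)$ occurs, and $u$ is extreme for the first particle. So $v-t$ is also a level. But levels differ by integers, which is a contradiction. Therefore $d=t-u\in\N$, and by (T1) the term $(x_1-x_2)e^{ux_1+tx_2+vx_3}$ occurs in $\psi$.

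3.) If $d>0$, then $P_\nu$ is constant for $\nu_1=t$ by Lemma \ref{strip}. Whether $d>0$ or $d=0$, the only leading exponent of $\psi^{(1)}$ is therefore $(u,t,v)$. Thus $P_\nu$ is constant for $\nu_1=u+1,\ldots,t$. For $\nu_1=u$ it has degree at most one. This follows from Lemma \ref{strip}, applied to $\psi^{(1)}$ if $d>0$ and to $\psi$ if $d=0$.

Put $y=\frac12(x_2+x_3)$. By $(W_2)$ we may join the two components with $\epsilon_2\neq\epsilon_3$ into functions of $r\in\R$. The coefficient of $e^{ux_1}$ then has the form
\[
e^{(t+v)y}\left[(x_1-y)B(r)+C(r)\right],\qquad B\neq0\ .
\]
The function $B$ arises by removing the first particle from $\psi^{(1)}$, which satisfies $(W_2)$. By (T3), $\kappa'=v-t$ is a level and $B$ is a multiple of $\beta_{\kappa'}$. Since $x_1-x_2=x_1-y-|r|/2$, step 1 shows that on each half--line
\begin{equation}\label{ends}
B(r)\ \mbox{ and }\ C(r)+\tfrac12|r|B(r)\ \mbox{ are of the form }\ e^{-\kappa'|r|/2}\,R(e^{-|r|})\ ,
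\end{equation}
with $R$ holomorphic in the unit disc.

4.) Continue into the strip $|{\rm Im}\,r|<\pi$. The interaction of particle $1$ with the other two expands in powers of $e^{y-x_1}$ with coefficients entire in $r$. The Schr\"odinger equation therefore gives a finite triangular system for the coefficients at $\nu_1=t,\ldots,u+1$, for $B$ and for $C$. Each equation has the form
\[
G''+\frac{g(g-1)}{4\cosh^2(r/2)}\,G+{\rm const}\cdot G=\sum(\mbox{entire function})\cdot(\mbox{earlier unknown})\ .
\]
At $r=\pm i\pi$ the homogeneous equation has the indices $g$ and $1-g$. By variation of constants, a right hand side which is $O(|r\mp i\pi|^{1-g})$ gives solutions of the same order. By induction $C=O(|r\mp i\pi|^{1-g})$. By \eqref{beta} the function $B$ has exactly this order. Hence $C/B$ is bounded near $\pm i\pi$.

5.) In the strip define
\[
w_0=(2\cosh\tfrac r2)^{\kappa'}B\ ,\qquad
w_1=(2\cosh\tfrac r2)^{\kappa'}\left[C+B\log(2\cosh\tfrac r2)\right].
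\]
As functions of $\zeta=e^{-r}$ they are holomorphic on $\C\setminus(-\infty,0]$. By \eqref{ends} they extend holomorphically to $|\zeta|<1$ and to $|\zeta|>1$. So they are single valued and holomorphic on $\C\setminus\{-1\}$. By step 4 they grow at most polynomially at $\zeta=-1$, and are therefore meromorphic there. But step 4 also gives
\[
w_1/w_0=\log(2\cosh\tfrac r2)+O(1)\qquad(\zeta\to-1)\ .
\]
A meromorphic function cannot diverge logarithmically. This contradiction completes the proof.

\begin{proposition}\label{nocusp}
Let $n\geq2$ and let $\psi\neq0$ be admissible. Let $M_+$ and $M_-$ be the largest and smallest real part in its parameter $s$. Then some exponent satisfies
\[
\re(\nu_1+\nu_2)\geq M_++M_-\ .
\]
\end{proposition}

\paragraph{Proof}
For $n=2$ equality holds. Let $n\geq3$, and remove the last particle at a value $\lambda$ of $\nu_n$ with smallest real part. If $s\setminus\{\lambda\}$ still contains an element with real part $M_+$, the assertion follows by induction.

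Otherwise $\lambda$ is the only element of $s$ with real part $M_+$, and $\re\nu_n\geq M_+$ for all exponents. Starting again from $\psi$, remove the first particle $n-3$ times. This leaves a non--zero admissible solution for three particles whose exponents all satisfy $\re\nu_3\geq M_+$. Its parameter is contained in $s$. It contains $\lambda$, because leading exponents are orderings of the parameter. This contradicts Lemma \ref{three} and completes the proof.

\subsection{Solutions with distinct momenta}

Suppose that $s$ is a union of singletons and of pairs $\{u,u+\kappa\}$ with $\kappa$ a level, and that different groups have different imaginary parts. The real parts are arbitrary. We call $u$ the lower and $u+\kappa$ the upper member of a pair. As before, an ordering is allowed if each lower member precedes its upper member.

\begin{lemma}\label{generic}
Let $\psi$ be admissible with such a parameter. Suppose that no exponent has an upper member as its first entry. Then $\psi=\sum\Phi_\nu A(\nu)$, summed over the allowed orderings. The vectors $A(\nu)$ satisfy the exchange relation in \eqref{ampl}. If $\nu_i,\nu_{i+1}$ form a pair of level $\kappa$, then $A(\nu)$ has the factor $b_\kappa$ in the positions $i,i+1$.
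\end{lemma}

\paragraph{Proof}
Assume first that all leading exponents are allowed. A leading term is annihilated by $\prod_j(\partial_i-s_j)$ for each $i$, so its coefficient is a constant vector $A(\nu)$. An allowed ordering is determined by its sequence of imaginary parts, and $\nu-Q_+$ contains no other ordering of $s$. Hence $\psi-\sum\Phi_\nu A(\nu)$ has no leading exponent and vanishes.

Let $\nu'$ be obtained from $\nu$ by adding the entries $\nu_i$ and $\nu_{i+1}$. The function $F_{\nu',0}$ in \eqref{regroup} receives only the two--particle series of $\nu$ and, if $\nu_i-\nu_{i+1}$ is not real, that of $\sigma_{i,i+1}\nu$. Now (T2) and (T3) give the two relations.

It remains to show that the leading exponents are allowed. We use induction on $n$, the case $n=1$ being trivial. Suppose that a lower member $u$ occurs as the last entry of an exponent. It is then extreme, and we remove it. In the new parameter $u+\kappa$ is a singleton. By the induction hypothesis and the invertibility of $S$, it can be moved to the first position with a non--zero amplitude. This contradicts the assumption on $\psi$. So no lower member occurs as a last entry.

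Let $\nu$ be leading. Then $\nu_n$ is a singleton or an upper member. It is extreme, for otherwise Lemma \ref{strip} would produce a lower member as a last entry. After removing it, $(\nu_1,\ldots,\nu_{n-1})$ is a leading exponent for a suitable $\epsilon_n$, and is allowed by induction. Thus $\nu$ is allowed, which completes the proof.

\subsection{Proof of parts \ref{part2} and \ref{part3} of Theorem \ref{main}}

We use induction on $n$. For $n=1$ the assertion is the Plancherel theorem for the Fourier transform. Let $n\geq2$.

1.) {\em The measure $\mu$ is carried by $\Sigma_n$.} For $1\leq k<n$ take the blocks $(k,n-k)$ and translate the first by $a\geq0$. For $f\in C_c^\infty(C_n;V^{\otimes n})$ put
\[
I_k(f,s)=\liminf_{R\to\infty}\frac1R\int_R^{2R}\|\pi_sT_af\|^2\,da\ .
\]
By Fatou's lemma $\int I_k\,d\mu\leq\|f\|^2$. By the induction hypothesis the momenta in the two blocks are almost surely distinct, so $\mu_f'$ is carried by $\Sigma_n$. For a compact set $K$ disjoint from $\Sigma_n$, Lemma \ref{sep} therefore gives $\mu_{T_af}(K)\to0$, and Fatou's lemma gives $\int_KI_k\,d\mu=0$. We let $f$ run through a countable dense set. For almost every $s$, all $I_k(f,s)$ are then finite, and they all vanish if $s\notin\Sigma_n$.

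By \eqref{exp}, $\langle T_af,\psi_h\rangle$ is an exponential polynomial in $a$ plus a term tending to zero. The exponential polynomial comes from the exponents with $\re(\nu_1+\dots+\nu_k)\geq0$. If such an exponent exists, then $I_k(f,s)>0$ for some $f$ in the dense set. If the inequality is strict, then $I_k(f,s)=\infty$ for some $f$. Thus for almost every $s$ and all $h\in\cH(s)$:
\begin{enumerate}
\item[(a)] every exponent of $\psi_h$ has $\re\nu_1\leq0$;
\item[(b)] if $s\notin\Sigma_n$, every exponent has $\re(\nu_1+\dots+\nu_k)<0$ for all $1\leq k<n$.
\end{enumerate}
Take $h\neq0$. The solution $\psi_h$ is admissible by Lemma \ref{adm}, and $M_++M_-=0$ because $s\in\mathbb S_n$. For $n\geq3$ the inequality in (b) with $k=2$ contradicts Proposition \ref{nocusp}. For $n=2$ it implies by (T3) that $\psi_h$ is a bound state, so that $s\in\Sigma_2$. In both cases $\mu$ is carried by $\Sigma_n$.

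2.) {\em The eigenfunctions.} Every allowed ordering is reached from $\nu^0$ by exchanges of neighbours with non--real difference. On each piece, fix one such path for each allowed ordering. Define $A(\nu)$ and $\psi_{s,v}$ by using \eqref{ampl} along these paths. The map $v\mapsto\psi_{s,v}$ is injective and depends continuously on $s$. By (a) and Lemma \ref{generic} there is, for almost every $s$, an injective linear map $J_s:\cH(s)\to V^{\otimes m}$ with $\psi_h=\psi_{s,J_sh}$. Equivalently,
\begin{equation}\label{factor}
\pi_sf=J_s^*\,\cF f(s)\ ,\qquad f\in C_c^\infty(C_n;V^{\otimes n})\ .
\end{equation}
On a compact subset $K$ of a piece there are finitely many test functions $f_j$ with $\|v\|^2\leq\sum_j|\langle f_j,\psi_{s,v}\rangle|^2$. Hence $\|J_s\|^2\leq\sum_j\|\pi_sf_j\|^2$ is integrable over $K$.

3.) {\em The measure.} We claim that
\begin{equation}\label{norm}
J_sJ_s^*\,d\mu(s)={\rm Id}\cdot d\omega(s)\ .
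\end{equation}
Consider first $n=2$, $l=1$. The like components do not contribute, by (T3). On the unlike components $H$ is a Schr\"odinger operator with bounded potential. The piece of level $\kappa$ corresponds to the subspace $L^2(dy)\otimes\beta_\kappa$, and \eqref{norm} is the Plancherel theorem for $e^{2iqy}$.

In all other cases take $l$ blocks of size two followed by $m$ blocks of size one. Each block has fewer than $n$ particles. Let $f\in\cH'$ be smooth, with compact support in which the relative coordinates of the blocks of size two are positive. For large $a$ the function $T_af$ is supported in $C_n$.

For an allowed $\nu$ we have $\re(\nu_1+\dots+\nu_k)\leq0$, with equality exactly when no pair has one member on each side of the cut after position $k$. As $a\to\infty$, the only terms of \eqref{psi} which survive are therefore those in which the pairs occupy the blocks of size two. Index these orderings by $w$, with $w=0$ for $\nu^0$. By Lemma \ref{generic} the surviving part of the term $w$ is a product of normalised pair states and plane waves. For $v$ in the range of $J_s$ we obtain
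\[
\langle T_af,\psi_{s,v}\rangle=\sum_we^{-i\langle\theta_w,a\rangle}\langle\hat f_w(s),U_w(s)v\rangle+o(1)\|v\|\ ,
\]
uniformly on compact subsets of the piece. Here $\theta_w$ lists the total momenta of the blocks, and $\hat f_w(s)\in V^{\otimes m}$ is the transform of $f$ with respect to the product state. The matrices $U_w(s)$ are locally bounded, and $U_0={\rm Id}$.

Let $\varphi\in C_c(\mathbb S_n)$ be supported so close to a point of the piece that its support meets $\Sigma_n$ only in a compact subset $K$ of that piece. Average $\int\varphi\,d\mu_{T_af}$ over cubes of $a$ which grow and tend to infinity. The $\theta_w$ are distinct, so the cross terms disappear by dominated convergence. By Lemma \ref{sep} the limit is $\int\varphi\,d\mu_f'$, which is known by induction. Hence
\[
\int_K\varphi\sum_w\|J_s^*U_w^*\hat f_w\|^2\,d\mu=\int_K\varphi\sum_w\|\hat f_w\|^2\,d\omega\ .
\]

The list of levels and momenta in block order determines $(s,w)$. The $\beta_\kappa$ are linearly independent, and Fourier transforms of test functions are uniformly dense among continuous functions on any compact set. So $(\hat f_w)$ can approximate any family of continuous functions on $K$ uniformly. Let $\hat f_0$ tend to an arbitrary continuous function, and let all other $\hat f_w$ tend to zero. This gives \eqref{norm}.

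4.) Since $J_s\neq0$, Eq.~\eqref{norm} shows that $\mu$ and $\omega$ are equivalent and that $J_s$ is bijective almost everywhere. Thus for almost every $s$ all $\psi_{s,v}$ are admissible, and all relations \eqref{ampl} hold by Lemma \ref{generic}. By continuity they hold for every $s\in\Sigma_n$. This proves part \ref{part2}.

By \eqref{norm} the maps $(J_s^*)^{-1}$ define a unitary operator from $\int^\oplus\cH(s)\,d\mu$ onto $\int^\oplus V^{\otimes m}\,d\omega$. It commutes with multiplication by $p(s)$, and by \eqref{factor} it extends $\cF$. This proves part \ref{part3} and completes the proof of Theorem \ref{main}.

\section{Conclusions}
\label{sec5}

We have diagonalised the hyperbolic Calogero--Sutherland system with two species, together with all its conserved quantities, for every $g>0$. Its states consist of single particles and bound pairs with factorised scattering. The absence of larger clusters reduces to a statement about three particles, and its proof needs no genericity assumption on the coupling or the spectral parameter.

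The theorem concerns finitely many particles on the line. It does not address the Bethe equations at positive density. It would be natural to apply the same method to the $BC_n$ system with two species \cite{aya11}, where particles may also bind to the boundary.

\end{document}
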